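\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of $H^1$ scattering for short-range NLS]
{A short proof of $H^1$ scattering for mass-subcritical NLS\\ with short-range nonlinearity and data in $\Sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq, Georgiev, Tzvetkov and Visciglia proved that solutions of the defocusing nonlinear Schr\"odinger equation with data in $\Sigma$ scatter in $H^1$ for every short-range mass-subcritical power. We give a short proof in the original variables, based on the Galilean invariance of the free flow. The $L^2$ scattering theorem of Tsutsumi and Yajima is not assumed. It is recovered along the way, from the sole fact that the potential energy is integrable in time.
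\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior for large times of the solutions to the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\begin{cases}
i\partial_t u+\Delta u-u|u|^p=0, \quad (t,x)\in\R\times\R^n,\\
u(0,\cdot)=\varphi,
\end{cases}
\end{equation}
in any dimension $n\geq1$ and in the mass-subcritical range $0<p<\frac4n$. Every $\varphi\in H^1(\R^n)$ gives rise to a unique solution $u_\varphi\in C(\R;H^1)\cap C^1(\R;H^{-1})$. Its mass and its energy
\[
\frac12\int_{\R^n}|\nabla u_\varphi|^2\,dx+\frac1{p+2}\int_{\R^n}|u_\varphi|^{p+2}\,dx
\]
do not depend on time, so $u_\varphi(t)$ stays bounded in $H^1$. We refer to \cite{Caz} for these facts.

Whether $u_\varphi$ approaches a free wave depends on the position of $p$ relative to $\frac2n$. In the long-range case $p\leq\frac2n$ this fails even for smooth localized data (see \cite{Barab,Caz}). In the short-range case $\frac2n<p<\frac4n$, Tsutsumi and Yajima \cite{TY} proved scattering in $L^2$ for all data in
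\[
\Sigma_n=\{\varphi\in H^1(\R^n) : |x|\varphi\in L^2(\R^n)\}.
\]
Scattering in the norm of $\Sigma_n$ is known when $p$ is at least the positive root of $np^2+(n-2)p-4$, which exceeds $\frac2n$ (see \cite{Ts,CW,NO}). The following result, due to Burq, Georgiev, Tzvetkov and Visciglia, holds in the whole short-range interval. Our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{BGTV}]\label{main}
Let $\frac2n<p<\frac4n$ and $\varphi\in\Sigma_n$. There are $\varphi_\pm\in H^1(\R^n)$ such that
\[
\|u_\varphi(t)-e^{it\Delta}\varphi_\pm\|_{H^1(\R^n)}\overset{t\to\pm\infty}{\longrightarrow}0.
\]
\end{theorem}

The proof in \cite{BGTV} starts from the theorem of \cite{TY} and studies the second moment of $u_\varphi$ separately inside and outside a cone $|x|<Rt$. The exterior part is shown to be uniformly small by means of the pseudo-conformal transformation, a cut-off weight and an absorption argument. The interior part is computed from the asymptotic formula for free waves. This scheme was adapted to Choquard equations in \cite{MT}, and an analogue of Theorem \ref{main} with an Aharonov--Bohm potential was obtained in \cite{FGLV} through the lens transform.

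The proof below needs no transformation of the equation, no decomposition of space, no uniform tail estimate and no asymptotic formula for free waves. Beyond the Cauchy theory, it uses the classical pseudo-conformal conservation law, the dispersive estimate and the Galilean identity \eqref{galileo}. It has two independent halves. The first is the passage from $L^2$ to $H^1$, which we obtain in the same generality as \cite{BGTV}. We state it for positive times.

\begin{theorem}[\cite{BGTV}]\label{upgrade}
Let $0<p<\frac4n$ and $\varphi\in\Sigma_n$. If $\varphi_+\in L^2(\R^n)$ satisfies
\begin{equation}\label{L2}
\|u_\varphi(t)-e^{it\Delta}\varphi_+\|_{L^2(\R^n)}\overset{t\to\infty}{\longrightarrow}0,
\end{equation}
then $\varphi_+\in H^1(\R^n)$ and the convergence takes place in $H^1(\R^n)$.
\end{theorem}

The idea is to follow, instead of the second moment, the quantity
\[
h^{-1}\big\|(e^{ihx_j/2t}-1)u_\varphi(t)\big\|_{L^2(\R^n)}.
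\]
It is almost conserved, uniformly in $h>0$. The multiplier is bounded, so \eqref{L2} is enough to compute the limit as $t\to\infty$. By Galilean invariance this limit is the norm of a difference quotient of $\varphi_+$, hence at most $\|\partial_j\varphi_+\|_{L^2}$. Letting $h\to0$ afterwards gives the one inequality that weak convergence does not provide.

The second half is a criterion for \eqref{L2} in which no weight appears.

\begin{theorem}\label{criterion}
Let $\frac2n<p<\frac4n$ and $\varphi\in H^1(\R^n)$, and suppose that
\begin{equation}\label{integrable}
\int_1^\infty\|u_\varphi(t)\|_{L^{p+2}(\R^n)}^{p+2}\,dt<\infty.
\end{equation}
Then \eqref{L2} holds for some $\varphi_+\in H^1(\R^n)$.
\end{theorem}

Data in $\Sigma_n$ satisfy \eqref{integrable}, so this contains the result of \cite{TY} recalled above. Here Galilean invariance enters through the fact that a boost does not change the $L^{p+2}$ norm. We do not know of an earlier statement of Theorem \ref{criterion}. For $L^2$ scattering under weights weaker than that of $\Sigma_n$, see \cite{SW}.

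We close the introduction with the origin of the ingredients. From \cite{BGTV} we keep the reduction to the convergence of norms and the comparison of $\nabla u_\varphi$ with $\frac{ix}{2t}u_\varphi$. We also keep the combination of local mass conservation with pseudo-conformal decay, which drives the exterior estimate in \cite[Lemma 3.3]{BGTV}. Differentiating a function of $x/t$ along the flow is the usual approach to the asymptotic velocity in linear scattering theory \cite{DG}. Lemma \ref{cook} is Cook's classical argument (compare \cite{St}). The $L^q$ boundedness of operators $e^{it\Delta}\chi(x)e^{-it\Delta}$, used in Lemma \ref{mass}, is familiar from the theory of NLS in weighted spaces \cite{GOV,KMMV}, and the way we apply it is modeled on the proof of L\'evy's continuity theorem.

\section{The Galilean identity and the pseudo-conformal law}

Throughout, we write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$ and $\langle f,g\rangle=\int f\bar g\,dx$, and we set
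\[
\beta=\frac{np}2\in(0,2),\qquad u=u_\varphi,\qquad v(t)=e^{-it\Delta}u(t).
\]
Constants $C$ depend only on $n$, $p$ and $\varphi$. Recall that $H^1\subset L^{p+2}$ and $L^{\frac{p+2}{p+1}}\subset H^{-1}$. The function $v$ belongs to $C(\R;H^1)\cap C^1(\R;H^{-1})$ and satisfies
\begin{equation}\label{v}
i\partial_tv=e^{-it\Delta}(u|u|^p),\qquad \sup_t\|v(t)\|_{H^1}=\sup_t\|u(t)\|_{H^1}<\infty .
\end{equation}
For $a\in\R^n$, $t\in\R$ and $g\in L^2$ we have the Galilean identity
\begin{equation}\label{galileo}
e^{it\Delta}(e^{ia\cdot x}g)=e^{ia\cdot x-it|a|^2}\,(e^{it\Delta}g)(\cdot-2ta),
\end{equation}
as one sees by taking Fourier transforms.

We shall use two elementary facts. First, by expanding $\|g(t)-g\|_2^2$,
\begin{equation}\label{hilbert}
g(t)\rightharpoonup g \text{ in } L^2\quad\text{and}\quad\limsup_{t\to\infty}\|g(t)\|_2\leq\|g\|_2
\qquad\Longrightarrow\qquad g(t)\to g\text{ in }L^2.
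\end{equation}
Second, if $z\in C(\R;H^1)\cap C^1(\R;H^{-1})$ and $m\in W^{1,\infty}(\R^n)$ is real, then
\begin{equation}\label{leibniz}
\frac d{dt}\int m|z|^2\,dx=2\Re\langle\partial_tz,mz\rangle,
\end{equation}
because the increment of the integral between $t$ and $s$ is $\Re\langle z(s)-z(t),m(z(s)+z(t))\rangle$.

Now let $\varphi\in\Sigma_n$ and $J=x+2it\nabla$. We quote the pseudo-conformal conservation law of Ginibre and Velo (see \cite{GV} and \cite[Sections 6.5 and 7.2]{Caz}): one has $u\in C(\R;\Sigma_n)$, and
\begin{equation}\label{pc}
P(t):=\|Ju(t)\|_2^2+\frac{8t^2}{p+2}\|u(t)\|_{p+2}^{p+2}
\qquad\text{satisfies}\qquad
P'(t)=\frac{4(4-np)}{p+2}\,t\,\|u(t)\|_{p+2}^{p+2}.
\end{equation}
We only need its standard consequence below.

\begin{proposition}\label{decay}
Let $0<p<\frac4n$ and $\varphi\in\Sigma_n$. For $t\geq1$,
\begin{equation}\label{bounds}
\|u(t)\|_{p+2}^{p+2}\leq Ct^{-\beta},\qquad
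\Big\|\frac{x}{2t}u(t)+i\nabla u(t)\Big\|_2=\frac{\|Ju(t)\|_2}{2t}\leq Ct^{-\beta/2}.
\end{equation}
In particular, $\|\frac x{2t}u(t)\|_2\leq C$ for $t\geq 1$.
\end{proposition}

\begin{proof}
By \eqref{pc} we have $tP'(t)\leq(2-\beta)P(t)$. Hence $P(t)\leq P(1)t^{2-\beta}$ for $t\geq1$, which gives \eqref{bounds}. The last assertion then follows from the bound on $\|\nabla u(t)\|_2$.
\end{proof}

\section{Proof of Theorem \ref{upgrade}}

By assumption $v(t)\to\varphi_+$ in $L^2$, and by \eqref{v} the family $v(t)$ is bounded in $H^1$. So $\varphi_+\in H^1$ and $\nabla v(t)\rightharpoonup\nabla\varphi_+$ in $L^2$. Fix $j\in\{1,\dots,n\}$. Since $\|\partial_jv\|_2=\|\partial_ju\|_2$, by \eqref{hilbert} it is enough to prove that
\begin{equation}\label{goal}
\limsup_{T\to\infty}\|\partial_ju(T)\|_2\leq\|\partial_j\varphi_+\|_2 .
\end{equation}
For $h>0$ and $t\geq1$, set $\theta=\theta(t,x)=\frac{hx_j}{2t}$ and
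\[
N_h(t)=\frac1{h^2}\big\|(e^{i\theta}-1)u(t)\big\|_2^2=\frac2{h^2}\int(1-\cos\theta)\,|u(t)|^2\,dx .
\]

\begin{lemma}\label{almost}
For $t\geq1$ we have $|N_h'(t)|\leq Ct^{-1-\beta/2}$, with $C$ independent of $h$.
\end{lemma}

\begin{proof}
For $z=u$, the right-hand side of \eqref{leibniz} equals $2\int\nabla m\cdot\Im(\bar u\nabla u)\,dx$ by \eqref{nls}. The weight $1-\cos\theta$ also depends on $t$. We may differentiate it under the integral, because its time derivative is $O(|x|)$ and $u\in C(\R;\Sigma_n)$. Thus
\[
N_h'(t)=\frac2{h^2}\int\sin\theta\,\Big(-\frac{hx_j}{2t^2}|u|^2+\frac ht\Im(\bar u\,\partial_ju)\Big)dx
=-\frac1{t^2}\int\frac{\sin\theta}h\,\Re(\bar u\,J_ju)\,dx .
\]
Since $|\sin\theta|/h\leq|x_j|/2t$, the Cauchy--Schwarz inequality and Proposition \ref{decay} give
\[
|N_h'(t)|\leq \frac1{t^2}\Big\|\frac{x_j}{2t}u\Big\|_2\|J_ju\|_2\leq Ct^{-1-\beta/2}.\qedhere
\]
\end{proof}

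\begin{proof}[Proof of Theorem \ref{upgrade}]
Let $e_j$ be the $j$-th coordinate vector. Apply \eqref{galileo} with $-t$ in place of $t$ and with $a=he_j/2t$:
\[
e^{-it\Delta}\big(e^{i\theta}u(t)\big)=e^{i\theta+ih^2/4t}\,v(t,\cdot+he_j).
\]
Fix $h$ and let $t\to\infty$. The phase factor tends to $1$ pointwise and $v(t)\to\varphi_+$ in $L^2$. By dominated convergence, the right-hand side tends to $\varphi_+(\cdot+he_j)$ in $L^2$. As $e^{-it\Delta}$ is unitary, we obtain
\[
\lim_{t\to\infty}N_h(t)=\frac1{h^2}\|\varphi_+(\cdot+he_j)-\varphi_+\|_2^2\leq\|\partial_j\varphi_+\|_2^2 .
\]
Integrating the bound of Lemma \ref{almost} over $(T,\infty)$ gives $N_h(T)\leq\|\partial_j\varphi_+\|_2^2+CT^{-\beta/2}$ for all $h>0$ and $T\geq1$. Now let $h\to0$. By Fatou's lemma,
\[
\Big\|\frac{x_j}{2T}u(T)\Big\|_2^2\leq\|\partial_j\varphi_+\|_2^2+CT^{-\beta/2}.
\]
Together with the second estimate in \eqref{bounds}, this proves \eqref{goal}.
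\end{proof}

\section{Proof of Theorems \ref{criterion} and \ref{main}}

In the next two lemmas the hypotheses are those of Theorem \ref{criterion}, so that $\beta>1$. The first lemma produces the scattering state, and the second will show that no mass is lost in the limit.

\begin{lemma}\label{cook}
There is $\varphi_+\in H^1$ such that $v(t)\to\varphi_+$ as $t\to\infty$, strongly in $L^{p+2}$ and weakly in $H^1$.
\end{lemma}

\begin{proof}
We use the dispersive estimate $\|e^{-it\Delta}g\|_{p+2}\leq |t|^{-\frac\beta{p+2}}\|g\|_{\frac{p+2}{p+1}}$ (see \cite[Section 2.2]{Caz}). With \eqref{v} and Young's inequality it gives, for $t\geq1$,
\[
\|\partial_tv\|_{p+2}\leq t^{-\frac\beta{p+2}}\|u\|_{p+2}^{p+1}\leq t^{-\beta}+\|u\|_{p+2}^{p+2}.
\]
The right-hand side is integrable on $(1,\infty)$, so $v(t)$ converges in $L^{p+2}$. The other assertions follow from the $H^1$ bound in \eqref{v}.
\end{proof}

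\begin{lemma}\label{mass}
Let $\chi_\varepsilon(x)=e^{-\varepsilon|x|^2}$. For every $\varepsilon>0$ and every $t$,
\[
\Big|\frac d{dt}\int\chi_\varepsilon|v(t)|^2\,dx\Big|\leq2\|u(t)\|_{p+2}^{p+2}.
\]
\end{lemma}

\begin{proof}
By \eqref{galileo}, $\|e^{it\Delta}(e^{ia\cdot x}v(t))\|_{p+2}=\|u(t)\|_{p+2}$ for every $a\in\R^n$. Moreover $\chi_\varepsilon(x)$ is the average of $e^{ia\cdot x}$ against the probability measure $(4\pi\varepsilon)^{-n/2}e^{-|a|^2/4\varepsilon}\,da$. Minkowski's inequality therefore gives
\[
\|e^{it\Delta}(\chi_\varepsilon v(t))\|_{p+2}\leq\|u(t)\|_{p+2}.
\]
By \eqref{leibniz} and \eqref{v}, the derivative in question equals $2\Im\langle u|u|^p,e^{it\Delta}(\chi_\varepsilon v)\rangle$, and H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Since $\chi_\varepsilon\in L^{\frac{p+2}p}$, Lemma \ref{cook} and H\"older's inequality show that
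\[
\lim_{t\to\infty}\int\chi_\varepsilon|v(t)|^2\,dx=\int\chi_\varepsilon|\varphi_+|^2\,dx\leq\|\varphi_+\|_2^2 .
\]
Integrate the bound of Lemma \ref{mass} over $(T,\infty)$, and then let $\varepsilon\to0$. This yields
\[
\|v(T)\|_2^2\leq\|\varphi_+\|_2^2+2\int_T^\infty\|u(t)\|_{p+2}^{p+2}\,dt .
\]
The last term tends to $0$ as $T\to\infty$. By \eqref{hilbert} we conclude that $v(T)\to\varphi_+$ in $L^2$, which is \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\beta>1$, the first estimate in \eqref{bounds} implies \eqref{integrable}. Theorem \ref{criterion} gives \eqref{L2}, and Theorem \ref{upgrade} gives the convergence in $H^1$ as $t\to\infty$. For $t\to-\infty$, apply this to $\overline{u(-t,x)}$, which solves \eqref{nls} with datum $\bar\varphi\in\Sigma_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barab} J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys. 25 (1984), 3270--3273.

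\bibitem{BGTV} N. Burq, V. Georgiev, N. Tzvetkov, N. Visciglia, \emph{$H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$}, Ann. Henri Poincar\'e 24 (2023), 1355--1376. Numbering refers to the November 2021 preprint, arXiv:2111.07802.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CW} T. Cazenave, F. B. Weissler, \emph{Rapidly decaying solutions of the nonlinear Schr\"odinger equation}, Comm. Math. Phys. 147 (1992), 75--100.

\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering theory of classical and quantum $N$-particle systems}, Springer, 1997.

\bibitem{FGLV} L. Fanelli, V. Georgiev, S. Lucente, N. Visciglia, \emph{Scattering for the defocusing two-dimensional NLS with an Aharonov--Bohm magnetic potential}, arXiv:2611.33967.

\bibitem{GOV} J. Ginibre, T. Ozawa, G. Velo, \emph{On the existence of the wave operators for a class of nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 211--239.

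\bibitem{GV} J. Ginibre, G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case}, J. Funct. Anal. 32 (1979), 33--71.

\bibitem{KMMV} R. Killip, S. Masaki, J. Murphy, M. Visan, \emph{Large data mass-subcritical NLS: critical weighted bounds imply scattering}, NoDEA Nonlinear Differential Equations Appl. 24 (2017), no. 4.

\bibitem{MT} A. Michelangeli, M. Tarulli, \emph{Scattering for short-range mass-subcritical Choquard equations}, arXiv:2609.33775.

\bibitem{NO} K. Nakanishi, T. Ozawa, \emph{Remarks on scattering for nonlinear Schr\"odinger equations}, NoDEA Nonlinear Differential Equations Appl. 9 (2002), 45--68.

\bibitem{SW} J. Shen, Y. Wu, \emph{Scattering for defocusing mass sub-critical NLS}, arXiv:2310.14688.

\bibitem{St} W. A. Strauss, \emph{Nonlinear scattering theory at low energy}, J. Funct. Anal. 41 (1981), 110--133.

\bibitem{Ts} Y. Tsutsumi, \emph{Scattering problem for nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 43 (1985), 321--347.

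\bibitem{TY} Y. Tsutsumi, K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. 11 (1984), 186--188.

\end{thebibliography}

\end{document}
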